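\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\Even}{Even}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\title{Induced cycles and Goodman-type lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
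A graph $H$ with chromatic polynomial $P_H$ satisfies the Goodman-type
lower bound at density $p$ if $t(H,W)\ge(1-p)^{v(H)}P_H((1-p)^{-1})$ for
every graphon $W$ of edge density $p$. For $p=1-1/k$, this says that the
Tur\'an graphon $T_k$ minimises the density of $H$. We show that, for
every graph of maximum degree $\Delta$ and every $p\ge1-c/\Delta$, the
validity of the bound is governed by a comparison between the odd and
the even induced cycles of $H$. Here $c>0$ is an absolute constant. In
particular, $T_k$ is optimal for every graph with no induced even cycle
as soon as $k\ge\Delta/c$. This answers a question of Kim in that range;
the range previously known was $k>72v(H)^{12}$. We also prove that every
chordal graph, whatever its degrees, satisfies the bound for all
$p\ge1-c/\chi(H)$. Both density ranges are best possible up to the value
of $c$. The first proof interpolates between two polymer models, and the
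second constructs a random homomorphism with prescribed marginals.
\end{abstract}

\noindent\textit{Keywords:} homomorphism density, Tur\'an graphon,
even-hole-free graph, chordal graph, polymer model, entropy.

\smallskip
\noindent\textit{Mathematics Subject Classification (2020):}
05C35 (primary); 05C31, 05D40 (secondary).

\section{Introduction}\label{sec:intro}

Among large graphs of edge density $1-1/k$, the balanced complete
$k$-partite graph has asymptotically the fewest triangles. This is a
theorem of Goodman~\cite{Goodman}. Moon and Moser~\cite{MM} extended it
to cliques, whose minimum density is now known at all edge
densities~\cite{Razborov,Reiher}. The same graph is optimal for trees, by
Sidorenko's inequality~\cite{Sidorenko}, for $C_5$, by a theorem of
Bennett, Dudek, Lidick\'y, and Pikhurko~\cite{BDLP}, and for all odd
cycles, by a theorem of Im, Kim, and Yang~\cite{IKY}. We study which
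feature of a graph $H$ is responsible for this, when $H$ may be
arbitrarily large compared with $k$.

Graphs are finite and simple. We write $v(H)$, $e(H)$, $\chi(H)$, and
$P_H$ for the order, size, chromatic number, and chromatic polynomial of
$H$, and $K_s$, $P_s$, and $C_s$ for the clique, path, and cycle on $s$
vertices. For a \emph{graphon}, that is, a symmetric measurable function
$W\colon[0,1]^2\to[0,1]$, let
\[
 t(H,W)=\int\prod_{ab\in E(H)}W(x_a,x_b)\prod_{a\in V(H)}\dd x_a .
\]
The edge density of $W$ is $p=t(K_2,W)$, and we always put $q=1-p$.
Following~\cite{IKY,Kim}, define the polynomial
$\Phi_H(p)=q^{v(H)}P_H(1/q)$. We say that $H$ satisfies the
\emph{Goodman-type lower bound at density $p$} if
\begin{equation}\label{eq:goodman}
 t(H,W)\ge\Phi_H(p)\qquad\text{for every graphon $W$ of edge density $p$.}
\end{equation}
The balanced complete $k$-partite graphon $T_k$ has edge density $1-1/k$
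and $t(H,T_k)=\Phi_H(1-1/k)$. Thus \eqref{eq:goodman} holds at $p=1-1/k$
exactly when $T_k$ minimises $t(H,W)$ at its edge density. We then call
$T_k$ \emph{optimal} for $H$.

Kim~\cite{Kim} proved \eqref{eq:goodman} for all $p>1-1/(\chi(H)-1)$ for
several classes of graphs, including trivially perfect graphs and chordal
graphs with maximal cliques of equal size. The same paper shows that a
nonbipartite graph satisfies \eqref{eq:goodman} for all $p$ near $1$
precisely when its girth is odd, and that
\begin{equation}\label{eq:kim}
 p>1-\frac1{72v(H)^{12}}
\end{equation}
then suffices. Kim asked which chordal graphs satisfy the bound, and
whether $T_k$ is optimal for all $k\ge\chi(H)$ whenever $H$ has no
induced even cycle~\cite[Problems~1 and~2]{Kim}. To our knowledge,
\eqref{eq:kim} was the only range available for a general graph of either
kind. We obtain ranges that do not depend on $v(H)$.

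\subsection{Induced cycles}

Let $\Odd_H(x)$ be the sum of $x^{|C|}$ over all induced cycles $C$ of
$H$ of odd length, triangles included. Define $\Even_H(x)$ in the same
way for induced cycles of even length.

\begin{theorem}[Induced-cycle criterion]\label{main:cycles}
There is an absolute constant $c\in(0,1)$ with the following property.
Let $H$ be a graph of maximum degree $\Delta\ge1$, and let $p=1-q$ with
$0<q\le c/\Delta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Odd_H(cq)\ge\Even_H(q/c)$, then $H$ satisfies the Goodman-type
lower bound at density $p$.
\item If $\Even_H(cq)>\Odd_H(q/c)$, then the constant graphon $W\equiv p$
violates the bound.
\end{enumerate}
\end{theorem}

The two conditions are complementary up to a constant rescaling of the
arguments. If $H$ is fixed and $q\to0$, the shortest cycles dominate, and
we recover Kim's characterisation by girth. For graphs without induced
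even cycles, the condition in (i) is automatic.

\begin{corollary}[Graphs with no induced even cycle]\label{main:ehf}
A graph of maximum degree $\Delta\ge1$ with no induced even cycle
satisfies the Goodman-type lower bound at every density $p\ge1-c/\Delta$.
Moreover, for any graph $H$ of maximum degree $\Delta\ge1$ and any integer
$k\ge\Delta/c$, the graphon $T_k$ is optimal for all induced subgraphs of
$H$ if and only if $H$ has no induced even cycle.
\end{corollary}

This answers the second question of Kim affirmatively for all
$k\ge\Delta/c$. The criterion also covers graphs with many even cycles.
Let $N=\sum_v\binom{d_v}2$ be the number of two-edge paths in $H$, where
$d_v$ is the degree of $v$.

\begin{corollary}[Graphs with many triangles]\label{main:triangles}
If $H$ has at least $\alpha N>0$ triangles, then it satisfies the
Goodman-type lower bound at every density $p\ge1-\alpha c^7/(2\Delta)$.
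In particular, almost every graph on $n$ vertices satisfies it at every
density $p\ge1-c^7/(14n)$.
\end{corollary}

To prove Theorem~\ref{main:cycles}, we write both sides of
\eqref{eq:goodman} as partition functions of polymer models and
interpolate between them. Such representations were used by
Sokal~\cite{Sokal} for the chromatic polynomial, and by Zhao, Kang, and
Wang~\cite{ZKW} for homomorphism densities in generalised Tur\'an
problems. Our estimates for single polymers build on those of
Kim~\cite[Section~4]{Kim}. The contribution of a long cycle is
exponentially small, and the terms obtained by attaching trees to it may
be much larger in total. We determine the sign of their sum by
recognising it as another partition function.

\subsection{Chordal graphs}

A graph is \emph{chordal} if all its induced cycles are triangles. For
these graphs we can replace the maximum degree by the chromatic number.

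\begin{theorem}[All chordal graphs]\label{main:chordal}
There is an absolute constant $c>0$ such that every chordal graph $H$
satisfies the Goodman-type lower bound at every density
$p\ge1-c/\chi(H)$. In particular, $T_k$ is optimal for $H$ for every
integer $k\ge\chi(H)/c$.
\end{theorem}

If $W$ has minimum degree $p$, the inequality follows by placing the
vertices greedily; compare Kaul and Mudrock~\cite{KM}. The theorem says
that an average degree of $p$ is enough. Earlier entropy
proofs~\cite{Lee,Kim} glue copies of one distribution on cliques, which
restricts the clique sizes that may occur. We instead give each vertex of
$H$ its own marginal, and realise it exactly by matrix
scaling~\cite{Sinkhorn}. Maximising entropy under prescribed marginals is
also the idea behind the count of Hamilton cycles by Cuckler and
Kahn~\cite{CK}.

The density ranges in Corollary~\ref{main:ehf} and
Theorem~\ref{main:chordal} are best possible up to the constants, which
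we have not computed. We do not settle Kim's question for the remaining
values of $k$.

\subsection{Organisation}

Section~\ref{sec:cycles} proves Theorem~\ref{main:cycles} and its
corollaries. Section~\ref{sec:chordal}, which is independent of it,
proves Theorem~\ref{main:chordal}. Section~\ref{sec:remarks} discusses
sharpness and open problems. Throughout, we write
\[
 U=1-W,\qquad u(x)=\int U(x,y)\dd y,\qquad h=u-q,\qquad X=\int h^2 ,
\]
so that $\int u=q$ and $\int h=0$. The case $q=0$ of \eqref{eq:goodman}
is trivial, and we assume $q>0$. All constants implied by $O(\cdot)$ are
absolute.

\section{A criterion in terms of induced cycles}\label{sec:cycles}

We first compare the two sides of \eqref{eq:goodman} when $u$ is
uniformly small, and then remove this assumption. Isolated vertices and
isolated edges contribute equal factors to both sides, so we assume that
$H$ has none. Then $e(H)\le2N$, and hence $\sum_vd_v^2\le6N$.

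Let $\eta>0$ be a sufficiently small absolute constant. Throughout this
section,
\[
 \kappa=\eta/\Delta\qquad\text{and}\qquad q\le\eta\kappa .
\]
The letter $M$ denotes a large absolute constant that may change from
line to line. Neither $M$ nor the implied constants depend on $\eta$. Put
\[
 Y=\int U(x,y)U(y,z)(1-U(x,z))\dd x\dd y\dd z,\qquad
 \delta=\min\{Y/q^2,1\}.
\]
Since $Y\le\int u^2=q^2+X$, we have
\begin{equation}\label{eq:Y}
 \delta q^2\le Y\le\delta q^2+X .
\end{equation}

\subsection{Expansion over connected sets}

Let $V=V(H)$. Given real weights $z(S)$ on the subsets $S\subseteq V$
with $|S|\ge2$, let $Z(A)$ be the sum of $\prod_iz(S_i)$ over all
families of pairwise disjoint such subsets of $A$, including the empty
family. The following is a standard form of Dobrushin's
induction~\cite{Dobrushin}.

\begin{lemma}\label{lem:polymer}
Suppose that $a_v:=\sum_{S\ni v}2^{|S|-1}|z(S)|\le1/2$ for every $v$.
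Then $Z(A)>0$ for all $A\subseteq V$, and for $v\in A$ and $S\subseteq A$,
\[
 \left|\frac{Z(A)}{Z(A-v)}-1\right|\le a_v,\qquad
 2^{-|S|}\le\frac{Z(A\setminus S)}{Z(A)}\le2^{|S|}.
\]
\end{lemma}

\begin{proof}
We have $Z(A)=Z(A-v)+\sum_{v\in S\subseteq A}z(S)Z(A\setminus S)$. By
induction on $|A|$, each $Z(A\setminus S)$ in this sum lies between $0$
and $2^{|S|-1}Z(A-v)$. This gives positivity and the first bound.
Iterating the first bound gives the second.
\end{proof}

For a graph $F$ on $s$ vertices, define
\[
 z_U(F)=\sum_{J}(-1)^{e(J)}t(J,U),\qquad
 z_q(F)=\sum_J(-1)^{e(J)}q^{s-1},
\]
where $J$ runs over the connected spanning subgraphs of $F$. Put
$z_U(S)=z_U(H[S])$ and $z_q(S)=z_q(H[S])$. By inclusion--exclusion over
the edges of $H$, the value $Z(V)$ equals $t(H,W)$ for the weights $z_U$,
and $\Phi_H(p)$ for the weights $z_q$.

Order the edges of $F$. For a spanning tree $T$, let $B(T)$ consist of
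the edges outside $T$ that are largest in their fundamental cycles.
Grouping the subgraphs $J$ by their minimum spanning trees, as
in~\cite{Penrose} and~\cite[Lemma~4.2]{Kim}, gives
\begin{equation}\label{eq:trees}
 z_U(F)=(-1)^{s-1}\sum_TI_T(U),\qquad
 z_q(F)=(-q)^{s-1}\#\{T:B(T)=\varnothing\},
\end{equation}
where
$I_T(U)=\int\prod_{ab\in E(T)}U(x_a,x_b)\prod_{ab\in B(T)}(1-U(x_a,x_b))$.
We write $\st(F)$ for the number of spanning trees of $F$.

\begin{lemma}\label{lem:count}
Consider the subtrees $T$ of $H$ with $s\ge2$ vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At most $4^sd_v\Delta^{s-2}$ of them contain a given vertex $v$.
\item If $s\ge3$, there are at most $2N4^s\Delta^{s-3}$ of them.
\item A given cycle $C$ of length $g$ is a shortest cycle of $H[V(T)]$
for at most $24^s\Delta^{s-g}$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $4^s$ rooted plane trees on $s$ vertices. We embed each
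from the root outwards, which gives (a). For (b), choose a root with at
least two children. The root and its first two children have at most $2N$
images. For (c), root $T$ at a fixed vertex of $C$, and choose in at most
$2^s$ ways which vertices go to $C$. Every vertex of a graph has at most
three neighbours on a shortest cycle, so each chosen vertex has at most
three possible images.
\end{proof}

\subsection{Estimates for the weights}

We use the following results of Kim.

\begin{lemma}[{\cite[Lemmas 4.4--4.6, 4.9, and 4.10]{Kim}}]\label{lem:kim}
Let $U$ be any graphon, let $u\le\Delta_U$, and let $T$ be a tree on
$s\ge3$ vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $0\le t(T,U)-q^{s-1}\le s^2\Delta_U^{s-3}X$.
\item If $v,v'$ are distinct nonadjacent vertices of $T$, then
\[
 \int(1-U(x_v,x_{v'}))\prod_{ab\in E(T)}U(x_a,x_b)\le s\Delta_U^{s-3}Y .
\]
\item Let $\lambda_i$ be the nonzero eigenvalues of the kernel $U$, with
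orthonormal eigenfunctions $f_i$. Then $|\lambda_i|\le\int uf_i^2$ and
$\sum_i\lambda_i^2f_i^2\le u$. For every integer $n\ge1$,
\[
 \int u^{n+1}-t(C_{n+2},U)=\int u(x)^nU(x,y)(1-U(x,y))
 +\sum_i\lambda_i^2\Bigl(\int u^nf_i^2-\lambda_i^n\Bigr),
\]
and all terms on the right are nonnegative.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:weights}
Suppose $u\le\kappa$. Every connected graph $F$ on $s\ge3$ vertices
satisfies
\[
 |z_U(F)-z_q(F)|\le M^s\st(F)\bigl(\kappa^{s-3}X+\delta q^{s-1}\bigr).
\]
If $F$ is a tree, the term $\delta q^{s-1}$ may be omitted.
\end{lemma}

\begin{proof}
Let $A=\{u>2q\}$, and let $U'=U\ind_{A^c\times A^c}$ have degree function
$u'\le2q$ and density $q'$. On $A$ we have $q\le h$ and $u\le2h$. Hence
$q^2|A|\le X$ and $q\int_Au\le2X$. It follows that $q-q'\le4X/q$, so
\[
 0\le q^{s-1}-(q')^{s-1}\le4sq^{s-3}X .
\]
Also $\int_{A^c}(u-u')^2\le2q\int_Au\le4X$, so
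$\int(u'-q')^2\le\int(u'-q)^2\le11X$. The quantity $Y$ does not increase
when $U$ is replaced by $U'$.

Let $T$ be a spanning tree of $F$. The difference $I_T(U)-I_T(U')$ is the
part of the integral in which some variable lies in $A$. Root $T$ at a
vertex $v$ for which $u(x_v)$ is largest, and integrate from the leaves.
Each integration contributes at most $u(x_v)$. Summing over $v$ gives
\[
 0\le I_T(U)-I_T(U')\le s\int_Au^{s-1}\le4s\kappa^{s-3}X .
\]
Now apply Lemma~\ref{lem:kim} to $U'$. If $B(T)=\varnothing$, then
$|I_T(U')-(q')^{s-1}|\le11s^2(2q)^{s-3}X$. Otherwise
$0\le I_T(U')\le s(2q)^{s-3}(\delta q^2+X)$, by \eqref{eq:Y}. The second
case does not occur when $F$ is a tree. The lemma follows from
\eqref{eq:trees}.
\end{proof}

For graphs with a single cycle we need the leading term and its sign.

\begin{lemma}\label{lem:unicyclic}
Suppose $u\le\kappa$. There are real numbers $y_g$, $g\ge3$, with
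$y_3=\delta q^2$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $|y_g|\le M^g\delta q^{g-1}$, and
$y_g\ge2^{-g}\delta q^{g-1}$ for odd $g$. If $U\equiv q$, then
$y_g=(-1)^{g-1}\delta q^{g-1}$.
\item If $F$ is a connected graph on $s$ vertices with exactly one cycle,
of length $g$, then
\[
 |z_U(F)-z_q(F)-(-q)^{s-g}y_g|
 \le M^s\bigl(\kappa^{s-3}X+\eta^{g-2}\delta q^{s-1}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
 e_g=z_U(C_g)-z_q(C_g)
 =(-1)^{g-1}\bigl(g\,t(P_g,U)-t(C_g,U)-(g-1)q^{g-1}\bigr).
\]
Then $e_3=2X+Y$, so \eqref{eq:Y} gives
\begin{equation}\label{eq:e3}
 2X\le e_3-y_3\le3X .
\end{equation}

Let $g\ge5$ be odd. We compare the identities in Lemma~\ref{lem:kim}(c)
for $n=g-2$ and for $n=1$; both sides of the latter equal $Y$. Put
$\mu_i=\int uf_i^2$. Since $g-2$ is odd and $|\lambda_i|\le\mu_i$,
Jensen's inequality gives
\[
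 \int u^{g-2}f_i^2-\lambda_i^{g-2}\ge\mu_i^{g-2}-\lambda_i^{g-2}
 \ge\tfrac12\mu_i^{g-3}(\mu_i-\lambda_i).
\]
The points $x$ with $u(x)<q/2$ contribute at most $\int_{u<q/2}u^2\le X$
to the integral in the identity for $Y$. If $\mu_i<q/2$, then
$\mu_i-\lambda_i\le q$ and $\int(q-u)_+^2f_i^2\ge q^2/4$. These indices
therefore contribute at most $(4/q)\int(q-u)_+^2u\le4X$. Comparing the
remaining terms yields
\[
 \int u^{g-1}-t(C_g,U)\ge\tfrac12(q/2)^{g-3}(Y-5X).
\]
Lemma~\ref{lem:kim}(a), applied to a path and to a star, now gives
\begin{equation}\label{eq:eg}
 e_g\ge q^{g-1}-t(C_g,U)\ge2^{-g}\delta q^{g-1}-M^g\kappa^{g-3}X .
\end{equation}

For $g\ge4$, let $y_g$ be the number nearest to $e_g$ that satisfies the
inequalities in (a). By Lemma~\ref{lem:weights}, \eqref{eq:e3}, and
\eqref{eq:eg}, we have $|e_g-y_g|\le M^g\kappa^{g-3}X$ for all $g\ge3$.
If $U\equiv q$, then $\delta=1-q$ and $y_g=e_g=(-1)^{g-1}\delta q^{g-1}$.

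It remains to attach the trees. Let $F'$ be obtained from $F$ by deleting
a leaf with neighbour $a$. Let $\phi(x)$ be the expression defining
$z_U(F')$ with $x_a=x$ held fixed. Then $z_U(F)=-\int u\phi$ and
$z_q(F)=-qz_q(F')$. Let $F''$ consist of two copies of $F'$ glued at $a$.
It has $2s-3$ vertices and $g^2$ spanning trees, and it satisfies
$z_U(F'')=\int\phi^2$ and $z_q(F'')=z_q(F')^2$. By
Lemma~\ref{lem:weights},
\begin{align*}
 \int(\phi-z_q(F'))^2
 &=(z_U-z_q)(F'')-2z_q(F')\,(z_U-z_q)(F')\\
 &\le M^s\bigl(\kappa^{2s-6}X+\delta q^{2s-4}\bigr).
\end{align*}
Since $\int h=0$, the Cauchy--Schwarz and AM--GM inequalities give
\begin{align*}
 |z_U(F)+qz_U(F')|=\Bigl|\int h\phi\Bigr|
 &\le M^s\bigl(\kappa^{s-3}X+\sqrt{\delta X}\,q^{s-2}\bigr)\\
 &\le M^s\bigl(\kappa^{s-3}X+(q/\kappa)^{s-3}\delta q^{s-1}\bigr).
\end{align*}
Here $(q/\kappa)^{s-3}\le\eta^{g-2}$, because $s>g$. Deleting leaves
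until only the cycle remains proves (b).
\end{proof}

\subsection{Interpolation}

\begin{proposition}\label{prop:light}
There is an absolute constant $M_0$, independent of $\eta$, such that
every graphon $U$ with $u\le\kappa$ satisfies
\[
 \log\frac{t(H,1-U)}{\Phi_H(1-q)}
 \ge\frac\delta q\bigl(\Odd_H(q/M_0)-\Even_H(M_0q)\bigr).
\]
If $U\equiv q$, the left-hand side is at most
$\frac{1-q}q\bigl(\Odd_H(M_0q)-\Even_H(q/M_0)\bigr)$.
\end{proposition}

\begin{proof}
For $0\le\theta\le1$, let $Z_\theta$ be defined by the weights
$(1-\theta)z_q+\theta z_U$. By \eqref{eq:trees}, the weight of $S$ has
absolute value at most $\st(H[S])\kappa^{|S|-1}$. By
Lemma~\ref{lem:count}(a), any weights obeying this bound have
$a_v=O(\eta)$, so Lemma~\ref{lem:polymer} applies to them. We have
\begin{equation}\label{eq:derivative}
 \frac{\mathrm d}{\mathrm d\theta}\log Z_\theta(V)
 =\sum_S\bigl(z_U(S)-z_q(S)\bigr)\frac{Z_\theta(V\setminus S)}{Z_\theta(V)}.
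\end{equation}

Let $C$ be an induced cycle of length $g$, identified with its vertex
set. For $S\supseteq C$, let $\zeta_C(S)$ be $(-q)^{|S|-g}$ times the
number of spanning forests of $H[S]$ with exactly one vertex of $C$ in
each component. Put $\zeta_C(S)=0$ for other $S$. We claim that
\begin{equation}\label{eq:sign}
 4^{-g}\le\sum_S\zeta_C(S)\frac{Z_\theta(V\setminus S)}{Z_\theta(V)}\le4^g .
\end{equation}
Change the weights of the sets $S$ that meet $C$: use
$(-q)^{|S|-1}\st(H[S])$ if $|S\cap C|=1$, and $0$ if $|S\cap C|\ge2$. The
resulting partition function $\widehat Z$ satisfies
\[
 \widehat Z(V)=\sum_S\zeta_C(S)Z_\theta(V\setminus S),\qquad
 \widehat Z(V\setminus C)=Z_\theta(V\setminus C).
\]
Applying Lemma~\ref{lem:polymer} to both $\widehat Z$ and $Z_\theta$
proves \eqref{eq:sign}.

Now write
\[
 z_U(S)-z_q(S)=\sum_Cy_{|C|}\zeta_C(S)+R(S),
\]
where $C$ runs over the induced cycles. The remainder $R(S)$ vanishes
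unless $H[S]$ is connected and $s=|S|\ge3$. If $s=3$, then
$X\le R(S)\le3X$; this is immediate for a path and is \eqref{eq:e3} for a
triangle. There are at least $N/3$ connected triples, so their remainders
contribute at least $NX/24$ to \eqref{eq:derivative}.

For $s\ge4$ we have
\begin{equation}\label{eq:remainder}
 |R(S)|\le M^s\st(H[S])\bigl(\kappa^{s-3}X+\iota(S)\delta q^{s-1}\bigr),
\end{equation}
where $\iota(S)=0$ if $H[S]$ is a tree, $\iota(S)=\eta^{g-2}$ if it has a
single cycle, of length $g$, and $\iota(S)=1$ otherwise. The first two
cases are Lemmas~\ref{lem:weights} and~\ref{lem:unicyclic}(b). The third
follows from Lemmas~\ref{lem:weights} and~\ref{lem:unicyclic}(a). Indeed,
a cycle $C$ and a forest counted by $\zeta_C(S)$ together form a spanning
tree plus one edge, so there are at most $s^2\st(H[S])$ such pairs.

By Lemmas~\ref{lem:polymer} and~\ref{lem:count}(b), the terms of
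\eqref{eq:remainder} involving $X$ contribute at most
\[
 NX\sum_{s\ge4}M^s\eta^{s-3}\le NX/24
\]
to \eqref{eq:derivative} in absolute value. We charge each term involving
$\delta$ to a shortest cycle of $H[S]$, which is an induced cycle of $H$.
Let $g$ be its length. If $H[S]$ has more than one cycle, it contains a
theta graph or two cycles with at most one common vertex. In both cases
$g\le2(s+1)/3$, which implies $s\ge5g/4$ for integers $s\ge4$. By
Lemma~\ref{lem:count}(c) and $\Delta q\le\eta^2$, the total charge of an
induced cycle of length $g$ is at most
\[
 \delta q^{g-1}\Bigl(\eta^{g-2}\sum_{s\ge g}M^s\eta^{2(s-g)}
 +\sum_{s\ge5g/4}M^s\eta^{2(s-g)}\Bigr)
 \le(M\eta^{1/3})^g\delta q^{g-1}\le\tfrac12\,8^{-g}\delta q^{g-1}.
\]

Combine this with \eqref{eq:sign} and Lemma~\ref{lem:unicyclic}(a). After
its charge is subtracted, an odd induced cycle contributes at least
$16^{-g}\delta q^{g-1}$ to \eqref{eq:derivative}, and an even one at
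least $-M^g\delta q^{g-1}$. Integrating over $\theta$ proves the lower
bound.

If $U\equiv q$, then $X=0$ and $y_g=(-1)^{g-1}\delta q^{g-1}$. After its
charge is added, an even induced cycle contributes at most
$-8^{-g}\delta q^{g-1}$, and an odd one at most $5^g\delta q^{g-1}$. This
proves the upper bound.
\end{proof}

\subsection{Removing the points of large degree}

As in~\cite{Kim}, we split off the points at which $u$ is large. To avoid
losses depending on $v(H)$, we restore them for one vertex of $H$ at a
time. The tool is the induction from the Lov\'asz local lemma~\cite{EL}.

\begin{lemma}\label{lem:lll}
Give each vertex $v$ a function $0\le\omega_v\le1$ with
$\int\omega_v\ge1/2$, and each edge $ab$ a kernel $0\le U_{ab}\le U$. For
$S\subseteq V$, let
\[
 t(S)=\int\prod_{v\in S}\omega_v(x_v)\prod_{ab\in E(H[S])}(1-U_{ab}(x_a,x_b)).
\]
Then $t(S)\ge(\int\omega_v-4d_vq)\,t(S-v)\ge t(S-v)/4$ for all $v\in S$.
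\end{lemma}

\begin{proof}
A union bound over the edges at $v$, followed by induction, gives
\[
 t(S-v)\int\omega_v-t(S)\le q\sum_{a\in S,\ av\in E(H)}t(S-v-a)
 \le4d_vq\,t(S-v).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:heavy}
Let $A=\{u>\kappa\}$, and let $U'=U\ind_{A^c\times A^c}$ have density
$q'$. Then
\[
 \log\frac{t(H,1-U)}{\Phi_H(1-q)}
 \ge\log\frac{t(H,1-U')}{\Phi_H(1-q')}+\frac{N\kappa(q-q')}{24}.
\]
\end{proposition}

\begin{proof}
Put $m=\int_Au$, so that $m\le q$ and $q-q'\le2m$. Order $V$, and let
$j_v$ be the number of earlier neighbours of $v$. In a random order, the
middle vertex of a two-edge path comes last with probability $1/3$. We
may therefore assume that $\sum_v\binom{j_v}2\ge N/3$.

At stage $i$, give the edge $ab$ the kernel $U(x_a,x_b)$, multiplied by
$\ind_{A^c}(x_v)$ for each end $v$ that is not among the first $i$
vertices. Let $t_i$ be the resulting value of $t(V)$, with all
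$\omega_v=1$. Thus $t_0=t(H,1-U')$ and $t_{v(H)}=t(H,1-U)$.

Let $v$ be the $i$th vertex. Stages $i-1$ and $i$ agree on $H-v$. Let
$\bar t$ be their common value of $t(V-v)$, and let $\E$ refer to the
probability distribution proportional to its integrand. For a neighbour
$a$ of $v$, put $U_a(x,y)=U(x,y)$ if $a$ is earlier than $v$, and
$U_a(x,y)=U(x,y)\ind_{A^c}(y)$ otherwise. Let $u_a(x)=\int U_a(x,y)\dd y$.
With $a$ running over the neighbours of $v$,
\[
 t_{i-1}-t_i=\bar t\int_A\Psi(x)\dd x,\qquad
 \Psi(x)=1-\E\prod_a(1-U_a(x,x_a)).
\]

Fix $x\in A$ and put $\theta=\kappa/u(x)<1$. Insert the vertex functions
$\omega_a=1-\theta U_a(x,\cdot)$ into $t(V-v)$ one at a time. Each has
integral at least $1-\kappa$. Inserting $\omega_a$ lowers the current
value of $t(V-v)$ by at most $\theta u_a(x)t(V-v-a)$. By
Lemma~\ref{lem:lll}, the relative loss is at most
\[
 \alpha_a:=\theta u_a(x)(1+8d_aq)\le2\kappa .
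\]
The function $\theta\mapsto1-\prod_a(1-\theta U_a)$ is concave on $[0,1]$
and vanishes at $0$. Since $\sum_a\alpha_a\le2\eta$, and
$\alpha_a\ge\kappa$ for each earlier neighbour, we obtain
\begin{align*}
 \Psi(x)\le\frac1\theta\Bigl(1-\prod_a(1-\alpha_a)\Bigr)
 &\le\frac1\theta\Bigl(\sum_a\alpha_a-\frac12\sum_{a<b}\alpha_a\alpha_b\Bigr)\\
 &\le\sum_au_a(x)(1+8d_aq)-\frac12\binom{j_v}2\kappa u(x).
\end{align*}
The integral of the last expression over $A$ is $O(d_vm)$. Also
$\bar t\le(1+8d_vq)t_{i-1}$ by Lemma~\ref{lem:lll}. Hence
\[
 \log\frac{t_i}{t_{i-1}}\ge-\sum_a\int_Au_a+\frac12\binom{j_v}2\kappa m
 -O(qm)\Bigl(d_v^2+\sum_ad_a\Bigr).
\]
We sum over $v$. The two ends of an edge together contribute
$m+\int_{A\times A^c}U=q-q'$ to the first sum, so
\begin{equation}\label{eq:heavy}
 \log\frac{t(H,1-U)}{t(H,1-U')}\ge-e(H)(q-q')+\frac{N\kappa m}6-O(Nqm).
\end{equation}

For $0\le x\le q$, the weights $z_x$ satisfy $a_v=O(d_vq)$ by
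Lemma~\ref{lem:count}(a). Differentiate $\log\Phi_H(1-x)$ as in
\eqref{eq:derivative}; compare~\cite{ZKW}. By Lemma~\ref{lem:polymer}, an
edge $ab$ contributes $-1+O((d_a+d_b)q)$. By Lemma~\ref{lem:count}(b),
the larger sets contribute $O(Nq)$ in total. Therefore
\[
 \log\frac{\Phi_H(1-q)}{\Phi_H(1-q')}=-e(H)(q-q')+O(Nqm).
\]
Subtract this from \eqref{eq:heavy}. Since $q\le\eta\kappa$, the
difference is at least $N\kappa m/12$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{main:cycles}]
Take $c\le\min\{\eta^2,1/(2M_0)\}$. Part (ii) follows from the second
assertion of Proposition~\ref{prop:light}.

For (i), we apply Proposition~\ref{prop:heavy}. There is nothing more to
prove if $q'=0$. Otherwise we apply Proposition~\ref{prop:light} to $U'$.
If $q'\ge q/2$, then
\[
 \Odd_H(q'/M_0)\ge\Odd_H(cq)\ge\Even_H(q/c)\ge\Even_H(M_0q'),
\]
and the bound follows. Suppose that $q'<q/2$. Since $H$ has at most
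$N\Delta^{g-3}$ cycles of length $g$,
\[
 \frac{\Even_H(M_0q')}{q'}=O(N\Delta q^3)=O(\eta^3N\kappa q).
\]
This is smaller than $N\kappa(q-q')/24$, and the bound follows again.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{main:ehf} and~\ref{main:triangles}]
If $H$ has no induced even cycle, then Theorem~\ref{main:cycles}(i)
applies to all its induced subgraphs with an edge. Conversely, for even
$g$ we have $\Phi_{C_g}(p)=p^g+pq^{g-1}>p^g$, so $T_k$ is not optimal for
$C_g$.

If $H$ has at least $\alpha N$ triangles and $q\le\alpha c^7/(2\Delta)$,
then
\[
 \Even_H(q/c)\le2N\Delta(q/c)^4\le\alpha N(cq)^3\le\Odd_H(cq).
\]
Almost every graph on $n$ vertices has $(1/6+o(1))N$ triangles.
\end{proof}

\section{Chordal graphs}\label{sec:chordal}

We place the vertices of $H$ one at a time, in such a way that each has a
prescribed marginal. We then show that the entropy of each step equals
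its Tur\'an value, up to telescoping terms, a gain coming from the
irregularity of $W$, and errors of smaller order.

Both sides of \eqref{eq:goodman} are multiplicative over components, and
they agree for $K_1$ and $K_2$. We may thus assume that $H$ is connected
and $v(H)\ge3$. Averaging $W$ over dyadic squares preserves $p$ and
converges to $W$ in $L^1$, so we may assume that $W$ is a step function.
All functions on $[0,1]$ below are constant on its steps. In this section,
\[
 r=\chi(H)\ge2,\qquad\eps=rq,\qquad\eta=\sqrt\eps ,
\]
and $\eps$ is smaller than a suitable absolute constant.

\subsection{Elimination orders}

By Dirac's theorem on simplicial vertices~\cite{Dirac}, we can order
$V(H)$, starting at any given vertex, so that the set $S_v$ of earlier
neighbours of each $v$ is a clique. We start at a vertex of degree at
least two. Put $j_v=|S_v|\le r-1$. Since $H$ is connected, $j_v\ge1$
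except at the first vertex. Colouring in this order gives
\[
 \Phi_H(p)=\prod_v(1-j_vq).
\]
Let $m_v$ be the number of later neighbours of $v$, and put
$\beta_v=\min\{m_v,r\}$ and $n_v=j_v+\beta_v$. We measure the
irregularity of $W$ at scale $a\ge0$ by
\[
 \tau(a)=\int\min\{ah^2,|h|\},\qquad
 \sigma(a)=a\tau(a)=\int\min\{(ah)^2,|ah|\}.
\]
The function $\tau$ is nondecreasing and concave, with $\tau(0)=0$,
$\tau(1)=X$, and $\tau\le\int|h|\le2q$. The total gain will be of order
$\Sigma$, and the error at $v$ will be small compared with $B_v$, where
\[
 \Sigma=\sum_vm_v\tau(\beta_v),\qquad
 B_v=\sigma(n_v)+\sum_{s\in S_v}\tau(n_s)=O(\eps).
\]

\begin{lemma}\label{lem:budget}
We have $\sum_vB_v=O(\Sigma)$.
\end{lemma}

\begin{proof}
List $S_v$ from its latest vertex to its earliest. Since $S_v\cup\{v\}$
is a clique, the $i$th vertex $s$ has $\beta_s\ge i$, so
$\tau(\beta_s)\ge i\tau(j_v)/j_v$. Summing over $i$ and $v$ gives
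$\sum_v\sigma(j_v)\le2\Sigma$. Moreover,
\[
 \sigma(n_v)\le4\sigma(j_v)+4\sigma(\beta_v),\qquad
 m_v\tau(n_v)\le2m_v\tau(\beta_v)+\sigma(j_v),
\]
where the second bound follows by separating the cases $m_v\ge j_v$ and
$m_v<j_v$. Finally, $\sum_vB_v=\sum_v(\sigma(n_v)+m_v\tau(n_v))$.
\end{proof}

\subsection{A random homomorphism with prescribed marginals}

Let $\Lambda=\{u>1/(20r)\}$ and $\lambda=u\ind_\Lambda$. Note that
$|\Lambda|\le20\eps$. We construct random points $x_v\in[0,1]$, in the
chosen order, with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Given the earlier points, $x_v$ has a density $\pi_v\le30$, and
$\E\int|\pi_v-1|=O(\eps)$.
\item The marginal density $\nu_v$ of $x_v$ satisfies $\nu_v\le2$ and
\[
 \int u(\nu_v-1)^2+|\E h(x_v)|=O(\tau(n_v)).
\]
\item If $m_v\ge1$, then $u(x_v)\le3/4$ and
$\sum_{s\in S_v\cup\{v\}}\lambda(x_s)\le4/5$.
\end{enumerate}
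Suppose that the points before $v$ have been constructed. We omit the
subscript $v$, and let $s$ run over $S_v$. The construction of $x_v$ uses
only (P3) and the bounds $\nu_s\le2$, so the implied constants do not
accumulate. By (P3) for the latest vertex of $S_v$,
\begin{equation}\label{eq:load}
 \sum_s\lambda(x_s)\le\frac45,\qquad\text{and hence}\qquad
 \sum_su(x_s)\le\frac{17}{20}.
\end{equation}

Let $\mathcal A$ be the event that $\sum_s\lambda(x_s)>1/20$. By Markov's
inequality, $\Prob(\mathcal A)\le40\eps$. Define
\begin{gather*}
 Q(y)=\prod_sW(x_s,y),\qquad
 G(y)=Q(y)\bigl(1-\ind_{\mathcal A}\ind_\Lambda(y)\bigr),\\
 \gamma(y)=\E G(y),\qquad b(y)=\sum_s\E U(x_s,y).
\end{gather*}
Then $b\le2ju$ and $0\le1-\gamma\le2ju+40\eps$. Let $L=\{ju\le\eta\}$,
and note that $u\le2h$ outside $L$. Put
\[
 \tilde\gamma=\begin{cases}1-ju&\text{on }L,\\ \gamma&\text{outside }L,\end{cases}
 \qquad
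 w=\begin{cases}(1-u)^\beta\ind_{\{u\le3/4\}}&\text{if }\beta\ge1,\\
 1&\text{if }\beta=0.\end{cases}
\]
The prescribed marginal of $x_v$ is $\nu=f/\int f$, where
$f=w\tilde\gamma\le1$. With $w_0=(1-q)^\beta$ and $f_0=w_0(1-jq)$, the
definitions give
\begin{equation}\label{eq:f}
 |w-w_0|=O(\min\{\beta|h|,1\}),\qquad|f-f_0|=O(\min\{n|h|,1\}).
\end{equation}
In particular, $\int f=1-O(\eps)$ and $\nu\le2$. Using $u\le q+|h|$ and
$\int h=0$, we also obtain
\[
 \int u(\nu-1)^2=O(q\sigma(n)+\tau(n))=O(\tau(n)),\qquad
 \int h\nu=\frac{\int h(f-f_0)}{\int f}=O(\tau(n)).
\]
Thus $\nu$ satisfies (P2).

Let $\theta=f/\gamma$ on $L$ and $\theta=w$ elsewhere. Since
$\gamma\ge1-3\eta$ on $L$, we have
\begin{equation}\label{eq:theta}
 \theta\gamma=f,\qquad0\le\theta\le2,\qquad
 |\theta-w|\le2|\gamma-\tilde\gamma|,\qquad\int|\theta-1|=O(\eps).
\end{equation}
For a probability density $\rho$, put
\[
 R=\int\rho G,\qquad a(y)=\frac{\E[G(y)/R]}{\gamma(y)},
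\]
with $a(y)=1$ when $\gamma(y)=0$.

\begin{lemma}\label{lem:scaling}
There is a probability density $\rho$ proportional to $\theta/a$, for
which $1/10\le R\le1$ and $1\le a\le10$. If $x_v$ has conditional density
$\pi=\rho G/R$, then its marginal is $\nu$, and \textup{(P1)--(P3)} hold.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact convex set of probability densities
$\rho\le3$ with $\int|\rho-1|\le1/100$. For $\rho\in\mathcal K$,
\eqref{eq:load} gives
\[
 1\ge R\ge1-\tfrac{17}{20}-|\Lambda|-\tfrac1{100}\ge\tfrac1{10},
\]
so $1\le a\le10$. Also $\E(1-R)\le3\int(1-\gamma)=O(\eps)$ and
$\gamma(a-1)\le10\,\E(1-R)$. Therefore
\[
 \int(a-1)\le\int\gamma(a-1)+9\int(1-\gamma)=O(\eps).
\]
By \eqref{eq:theta}, the probability density proportional to $\theta/a$
is at most $3$ and is within $O(\eps)$ of $1$ in $L^1$. This defines a
continuous map from $\mathcal K$ to itself. Let $\rho$ be a fixed point,
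which exists by Brouwer's theorem.

The marginal of $x_v$ is $\E\pi=\rho\gamma a$. It is proportional to
$\theta\gamma=f$, and so it equals $\nu$. We have $\pi\le30$ and
$\int|\pi-1|\le\int|\rho-1|+2(1-R)$, which gives (P1). If $m_v\ge1$, then
$u(x_v)\le3/4$ because $w(x_v)>0$. On $\mathcal A$ we have
$\lambda(x_v)=0$, and otherwise $\sum_s\lambda(x_s)\le1/20$. Together
with \eqref{eq:load}, this gives (P3).
\end{proof}

Almost surely $G(x_v)=Q(x_v)$, so $Q(x_v)/\pi(x_v)=R/\rho(x_v)$. The
expectation of the product of these ratios over all $v$ is at most
$t(H,W)$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
 \log t(H,W)\ge\sum_v\mathcal H_v,\qquad
 \mathcal H_v=\E\log R-\int\nu\log\rho .
\end{equation}

\subsection{The entropy of one step}

We keep the notation for a fixed vertex $v$. The overlap between the
non-neighbourhoods of the points $x_s$ is measured by
\[
 o(y)=Q(y)-1+\sum_sU(x_s,y)\ge0,\qquad
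 \omega=\int_{\{nu\le1/4\}}\E o .
\]
Since $\E o\le b\le2ju$, we have $\omega=O(\eps)$.

\begin{lemma}\label{lem:errors}
We have $\Prob(\mathcal A)=O(B)$ and $\int\E o=\omega+O(B)$. Moreover,
\[
 \int_L(b-ju)^2=O(\eta B),\qquad
 \int(\gamma-\tilde\gamma)^2=O(\eta)(B+\omega).
\]
\end{lemma}

\begin{proof}
All claims are trivial for $j=0$, so let $j\ge1$. We have
$\lambda\le2|h|$ and $|h|\le1/(80j)+80\min\{jh^2,|h|\}$. On $\mathcal A$,
it follows that $\sum_s\min\{jh(x_s)^2,|h(x_s)|\}\ge1/6400$. Markov's
inequality gives $\Prob(\mathcal A)=O(\sigma(j))$. Where $nu>1/4$, we
have $\E o\le4nh$ and $nh\ge1/8$, which proves the second claim.

Next, $(b-ju)(y)=\sum_s\int U(x,y)(\nu_s(x)-1)\dd x$. By the
Cauchy--Schwarz inequality,
\[
 (b-ju)(y)^2\le ju(y)\sum_s\int U(x,y)(\nu_s(x)-1)^2\dd x .
\]
Integrating over $L$ and using (P2) proves the third claim. Finally,
$\gamma=\tilde\gamma$ outside $L$. On $L$ we have $\E o\le2\eta$ and
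$|\gamma-\tilde\gamma|\le|b-ju|+\E o+\Prob(\mathcal A)$. Since
$\Prob(\mathcal A)^2=O(\eps B)$, the last claim follows.
\end{proof}

The next lemma provides the gain.

\begin{lemma}\label{lem:gain}
We have
\[
 \log\int w\gamma\ge\log f_0-\sum_s\E h(x_s)
 +\frac{\sigma(\beta)}{64}+\frac\omega2-O(\sqrt\eta)B .
\]
\end{lemma}

\begin{proof}
Put $\hat b=\min\{b,1\}$. Then $\E Q=1-b+\E o\ge1-\hat b$. Where
$nu\le1/4$, we have $\hat b=b$ and $w\ge3/4$. Also
$\int(\E Q-\gamma)\le\Prob(\mathcal A)|\Lambda|=O(\eps B)$. Hence
\begin{align*}
 \int w\gamma&\ge\int w(1-\hat b)+\tfrac34\omega-O(\eps B)\\
 &=w_0\int(1-\hat b)+J_1+J_2+\tfrac34\omega-O(\eps B),
\end{align*}
where
\[
 J_1=(1-jq)\int(w-w_0),\qquad J_2=\int(\hat b-jq)(w_0-w).
\]
Here $\int(1-\hat b)\ge1-jq-\sum_s\E h(x_s)$. We claim that
\begin{equation}\label{eq:J}
 J_1+J_2\ge\sigma(\beta)/64-O(\sqrt\eta)B .
\end{equation}
This is trivial if $\beta=0$.

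If $j=0$, then $J_2=0$. Suppose $j\ge1$, and note that $h(w_0-w)\ge0$
everywhere. On $L$ we have $\hat b-jq=jh+(b-ju)$. Outside $L$, keeping
one term of $b$ and using $\int|\nu_s-1|=O(\eps)$ gives
$\hat b-jq\ge h-O(\eps)$. There we also have $0\le w_0-w=O(\beta h)$, and
$\int_{L^c}h\le2\tau(j)/\eta$. By Lemma~\ref{lem:errors}, \eqref{eq:f},
and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:J2}
 J_2\ge\int h(w_0-w)-O(\sqrt\eta)B\qquad(j\ge1).
\end{equation}

Let $\beta\ge2$. The function $(1-u)^\beta$ is convex in $u$, and its
second derivative is at least $\beta^2/8$ when $\beta h\le1/2$. Thus
\[
 w-w_0+\beta(1-q)^{\beta-1}h\ge\tfrac1{32}\min\{(\beta h)^2,|\beta h|\}
\]
for $u\le3/4$. The same holds for $u>3/4$, where the left-hand side is at
least $(1-\eps)\beta h-1\ge\beta h/4$. Integrating gives
$J_1\ge\sigma(\beta)/64$, and \eqref{eq:J} follows.

If $\beta=1$, then $m_v=1$. So $v$ is not the first vertex, and $j\ge1$.
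We have $J_1\ge-\frac14|\{u>3/4\}|$. Also $h(w_0-w)=h^2$ for $u\le3/4$,
and $h(w_0-w)-\frac14\ge h^2/2$ for $u>3/4$. Hence \eqref{eq:J2} gives
\eqref{eq:J} in this case too.

In the resulting lower bound for $\int w\gamma$, we have
$f_0,w_0=1-O(\eps)$, and the terms other than $f_0$ are
$O(B+\omega)=O(\eps)$. Taking logarithms therefore introduces an error
$O(\eps)(B+\omega)$, which proves the lemma.
\end{proof}

It remains to bound the loss caused by the fluctuations of $R$. Let
$\psi(t)=-\log(1-t)-t$. On $[-1/2,9/10]$, this function is bounded above
and below by positive multiples of $t^2$, and $|\psi'(t)|\le10|t|$.

\begin{lemma}\label{lem:loss}
We have
\[
 \log\E R-\E\log R\le\sum_s\E\psi(h(x_s))+O(\eta)(B+\omega).
\]
\end{lemma}

\begin{proof}
If $j=0$, then $R=1$, so assume $j\ge1$. Write $h_s=h(x_s)$ and
$\xi=\sum_sh_s$. We first show that
\begin{equation}\label{eq:weak}
 \E\psi(\xi)\le\sum_s\E\psi(h_s)+O(\eta)\sigma(j).
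\end{equation}
By \eqref{eq:load}, $\sum_s|h_s|\le9/10$. Expanding
$\psi(t)=\sum_{i\ge2}t^i/i$ gives
\begin{equation}\label{eq:expand}
 \psi(\xi)-\sum_s\psi(h_s)\le\sum_{s<s'}h_sh_{s'}
 +20\Bigl(\sum_s|h_s|\Bigr)\sum_{s<s'}|h_sh_{s'}| .
\end{equation}
Split $h=h'+h''$, where $h'=h\ind_{\{j|h|\le1\}}$. Then
$\sigma(j)=j^2\|h'\|_2^2+j\|h''\|_1$ and $j\|h\|_1\le2\eps$. It follows
that $(j\|h\|_1)^2$ and $j\|h\|_2^2$ are both $O(\sigma(j))$. By (P1),
any two or three of the points have bounded joint density. The last term
of \eqref{eq:expand} therefore has expectation
\[
 O\bigl(j^3\|h\|_1^3+j^2\|h\|_2^2\|h\|_1\bigr)=O(\eps)\sigma(j).
\]
For $s$ earlier than $s'$, the identity $\int h'=-\int h''$ and (P1) give
\begin{align*}
 \E h_sh_{s'}
 &=\E\Bigl[h'(x_s)\int h'(\pi_{s'}-1)\Bigr]+O(\|h\|_1\|h''\|_1)\\
 &=O\bigl(\eta\|h'\|_2^2+\|h\|_1\|h''\|_1\bigr).
\end{align*}
The last step uses the Cauchy--Schwarz inequality and
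$\E\int(\pi_{s'}-1)^2=O(\eps)$. Summing over the pairs proves
\eqref{eq:weak}.

Now write $1-jq-R=\xi'+\zeta$, where
\[
 \xi'=\int(1-Q)-jq=\xi-\int o,\qquad
 \zeta=\int(Q-G)+\int(\rho-1)(1-G).
\]
We have $-\eps\le\xi'\le\xi\le17/20$, and $\psi'\ge-\eps$ on this
interval. By \eqref{eq:weak} and Lemma~\ref{lem:errors},
\begin{equation}\label{eq:xi}
 \E\psi(\xi')\le\E\psi(\xi)+\eps\int\E o
 \le\sum_s\E\psi(h_s)+O(\eta)(B+\omega).
\end{equation}
Since $\sum_s\E\psi(h_s)=O(jX)=O(B)$, this also shows that
$\E(\xi')^2=O(B+\omega)$.

By the Cauchy--Schwarz inequality and $\E\int(1-G)=O(\eps)$,
\begin{equation}\label{eq:zeta}
 \E\zeta^2=O(\eps)(B+\Var\rho).
\end{equation}
Here the variance of a function on $[0,1]$ refers to Lebesgue measure. As
$\rho$ is proportional to $\theta/a$, we have
$\Var\rho=O(\Var\theta+\Var a)$. By \eqref{eq:f}, \eqref{eq:theta}, and
Lemma~\ref{lem:errors}, $\Var\theta=O(B+\omega)$. Where $ju\le1/10$, we
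have $\gamma\ge1/2$, and so
\[
 |a-\E R^{-1}|\le2\,\E|R^{-1}-\E R^{-1}|=O(\sqrt{\Var R}).
\]
The other points have measure $O(\sigma(j))$. Thus
\[
 \Var\rho=O(B+\omega+\Var R)=O(B+\omega+\E\zeta^2).
\]
Since $\eps$ is small, \eqref{eq:zeta} now gives
$\E\zeta^2=O(\eps)(B+\omega)$.

Finally, the inequality $\log x\le x-1$ at $x=\E R/(1-jq)$ yields
\[
 \log\E R-\E\log R\le\E\psi\Bigl(1-\frac R{1-jq}\Bigr).
\]
The argument of $\psi$ lies in $[-2\eps,9/10]$ and differs from $\xi'$ by
$O(|\zeta|+\eps|\xi'|)$. By the bound on $\psi'$ and the Cauchy--Schwarz
inequality, the right-hand side is $\E\psi(\xi')+O(\eta)(B+\omega)$. The
lemma follows from \eqref{eq:xi}.
\end{proof}

Put $\ell_v=\E\log(1-h(x_v))=-\E h(x_v)-\E\psi(h(x_v))$ if $m_v\ge1$, and
$\ell_v=0$ otherwise.

\begin{proposition}\label{prop:step}
Every vertex $v$ satisfies
\[
 \mathcal H_v\ge\log(1-j_vq)+\sum_{s\in S_v}\ell_s-\beta_v\ell_v
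 +\frac{\sigma(\beta_v)}{64}-O(\sqrt\eta)B_v .
\]
\end{proposition}

\begin{proof}
Gibbs' inequality for the probability densities $\nu$ and
$\rho\gamma/\E R$ gives
$-\int\nu\log\rho\ge\int\nu\log(\gamma/\nu)-\log\E R$. Let
$z=\gamma/\tilde\gamma-1$ on $L$ and $z=0$ elsewhere, so that
$|z|\le4\eta$. Then
\[
 \int\nu\log\frac\gamma\nu=\log\int f+\int\nu\log(1+z)-\int\nu\log w .
\]
We have $\log(1+z)\ge z-z^2$ and
$\int\nu z=\int w\gamma/\int f-1\ge\log(\int w\gamma/\int f)$. By
Lemma~\ref{lem:errors}, it follows that
\[
 \mathcal H_v\ge\log\int w\gamma-\int\nu\log w
 -(\log\E R-\E\log R)-O(\eta)(B+\omega).
\]
For $\beta\ge1$, (P2) and (P3) give
\[
 \int\nu\log w=\log w_0+\beta\,\E\log\Bigl(1-\frac{h(x_v)}{1-q}\Bigr)
 =\log w_0+\beta\ell_v+O(q)\sigma(n).
\]
For $\beta=0$, the integral is zero. Now apply Lemmas~\ref{lem:gain}
and~\ref{lem:loss}. The coefficient of $\omega$ is $1/2-O(\eta)\ge0$, so
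this term may be dropped.
\end{proof}

\subsection{Summing the steps}

\begin{proof}[Proof of Theorem~\ref{main:chordal}]
By \eqref{eq:jensen}, Proposition~\ref{prop:step}, and
Lemma~\ref{lem:budget},
\begin{equation}\label{eq:total}
 \log\frac{t(H,W)}{\Phi_H(p)}\ge
 \sum_v\Bigl((m_v-\beta_v)\ell_v+\frac{\beta_v\tau(\beta_v)}{64}\Bigr)
 -O(\sqrt\eta)\Sigma .
\end{equation}
We claim that $\ell_v\ge\tau(\beta_v)/6$ whenever $m_v>\beta_v$. In this
case $\beta=r$. For $h\ge0$ we have $w/w_0\le(1-h)^r$, and for $h<0$ we
have $w/w_0\ge1+r|h|$. Hence $I=\int h(w_0-w)$ satisfies
\[
 I\ge(1-\eps)X,\qquad I\ge\tau(r)/2 .
\]
On $L$ we have $f_0-f=(1-jq)(w_0-w)+jhw$. Outside $L$ we have
$f_0-f\ge w_0-w-\eps$, and also $w_0-w\ge\eta/4$, because $rh\ge\eta/2$.
Thus $h(f_0-f)\ge(1-4\eta)h(w_0-w)$ everywhere. Moreover,
$f\le\min\{1,1-h\}$ implies $f\psi(h)\le h^2/2$. Therefore
\[
 \ell_v\int f=\int h(f_0-f)-\int f\psi(h)
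 \ge(1-4\eta)I-\frac X2\ge\frac I3\ge\frac{\tau(r)}6 .
\]
This proves the claim, as $\int f\le1$. The right-hand side of
\eqref{eq:total} is thus at least $(1/64-O(\eps^{1/4}))\Sigma$. This is
nonnegative when $\eps=\chi(H)q$ is at most a sufficiently small absolute
constant.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The range $q=O(1/\Delta)$ in Corollary~\ref{main:ehf} cannot be enlarged.
If $\Delta\ge3$ and $\Delta-2<1/q<\Delta-1$, then
$\Phi_{K_{\Delta+1}}(p)>0$, whereas a suitable multiple of $T_\Delta$ has
edge density $p$ and contains no $K_{\Delta+1}$. For
Theorem~\ref{main:chordal}, the following construction shows that no
constant $c>1$ is admissible. It extends Kim's example of a triangle with
pendant leaves~\cite[Proposition~6.1]{Kim}.

\begin{proposition}\label{prop:sharp}
Let $r\ge3$ and $1-1/(r-1)<p<1-1/r$. Some chordal graph of chromatic
number $r$ violates the Goodman-type lower bound at density $p$.
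\end{proposition}

\begin{proof}
Partition $[0,1]$ into $r-2$ sets of measure $x$ and two sets of measure
$y/2$, where $y=1-(r-2)x$. Let $W$ equal $0$ inside each set, $\alpha$
between the last two sets, and $1$ elsewhere. For $x=q$ we have
$q<y<2q$, and $\alpha=2(y-q)/y\in(0,1)$ makes $W$ regular of degree $p$.

Now take $x=q-\eps$ for a small $\eps>0$, and adjust $\alpha$ to keep the
edge density equal to $p$. The degree is then $p+\eps$ on the first $r-2$
sets and $p-(r-2)x\eps/y$ on the last two. These $r$ degrees have sum
\[
 rp+(r-2)\eps(1-2x/y)<rp,
\]
so their product $\Pi$ is less than $p^r$. Let $H$ be obtained from $K_r$
by attaching $m$ leaves to every vertex. A copy of $K_r$ uses each set
once, so $t(H,W)=t(K_r,W)\Pi^m$. On the other hand,
$\Phi_H(p)=\Phi_{K_r}(p)p^{rm}$ and $\Phi_{K_r}(p)>0$. The bound fails
for large $m$.
\end{proof}

\begin{problem}[The sharp chordal threshold]
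Does Theorem~\ref{main:chordal} hold with $c=1$?
\end{problem}

A positive answer would settle Kim's question on Tur\'an optimality for
all chordal graphs. Our argument needs $\chi(H)q$ to be small, both to
realise the marginals and to make the points of a clique nearly
independent.

Claw-free graphs satisfy $\Delta\le2\chi(H)-2$, so for them
Corollary~\ref{main:ehf} also gives a threshold linear in the chromatic
number. This suggests a common generalisation of our two results.

\begin{problem}[Unbounded degrees]
Is there an absolute constant $c>0$ such that every graph $H$ with no
induced even cycle satisfies the Goodman-type lower bound at every
density $p\ge1-c/\chi(H)$?
\end{problem}

\end{document}
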